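\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=30truemm]{geometry}

\title[A characterization of virtually abelian groups]
{A characterization of virtually abelian groups by the rationality of multivariate growth series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\begin{abstract}
We prove that a finitely generated group is virtually abelian if and only if all sets defined by equations, length constraints and quantifiers have rational multivariate growth series.
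For algebraic sets alone, we prove the converse of Nakamura's rationality theorem for all groups that have subexponential growth or contain a free subsemigroup of rank two.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite subset $S$ of a group $G$, together with a weight $\omega: S \to \Z_{>0}$.
The \textit{length} $|g|$ of $g \in G$ is the least total weight of a word in $S$ with value $g$, and $|g| = \infty$ if there is no such word.
We call $S$ a \textit{generating set} when all lengths are finite, that is, when $S$ generates $G$ as a monoid.
The \textit{multivariate growth series} of a subset $U \subset G^d$ is
\[
\bS_{U,S,\omega}({\bf z}) := \sum_{{\bf x} \in U} z_1^{|x_1|} \cdots z_d^{|x_d|} \in \Z[[z_1, \ldots, z_d]],
\]
where tuples with an entry of infinite length are omitted.
For $U = G$, this is the usual growth series.

Suppose that $G$ is finitely generated and virtually abelian.
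The rationality of $\bS_{G,S,\omega}$ is due to Benson \cite{Ben83}, and it was extended to periodic graphs in \cite{NSMN21}.
For an \textit{algebraic} set $U$, that is, the solution set of a finite system of equations, Evetts and Levine \cite{EL22} showed that $\bS_{U,S,\omega}$ is holonomic and conjectured that it is rational.
Nakamura \cite[Theorem 1.1]{Nak24} proved their conjecture for every finite subset $S$ and every weight $\omega$.
In related work, Ciobanu and Evetts \cite{CE} obtained univariate rationality for rational sets and first-order definable sets, and Ciobanu, Evetts and Levine \cite{CEL} showed that linear length constraints define rational sets.

These results leave open whether the hypothesis on $G$ can be weakened.
The ordinary growth series does not detect it, since that series is rational for all generating sets of hyperbolic groups \cite{Can84} and of the Heisenberg group \cite{DS19}.
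Among finitely presented groups, the conjugacy growth series is conjectured to detect it \cite{CEH20}; see \cite{AC17, DY26, Van26} for progress.

In this paper, we extend Nakamura's theorem to a larger class of sets, and we determine exactly the groups for which the extension holds.
A subset of $G^d$ is \textit{$\omega$-definable} if it is defined by a first-order formula built from equations and linear inequalities between lengths.
It is \textit{$\omega$-Diophantine} if it is a projection of the solution set of finitely many such equations and inequalities (see Definition \ref{defi:def}).
Algebraic sets belong to both classes.

\begin{thm}[$=$ Theorem \ref{thm:main}]\label{thm:main_i}
For a group $G$ with a finite generating set $S$ and a weight $\omega$, the following conditions are equivalent.
\begin{enumerate}
\item $G$ is virtually abelian.
\item For every $d$ and every $\omega$-definable $U \subset G^d$, the series $\bS_{U,S,\omega}$ is a finite sum of rational functions of the form
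${\bf z}^{\bf b} / \prod_{j=1}^r (1 - {\bf z}^{{\bf a}_j})$.
\item $\bS_{U,S,\omega}$ is holonomic for every $\omega$-Diophantine $U \subset G^2$.
\item $\bS_{U,S,\omega}$ is holonomic for every $\omega$-definable $U \subset G$.
\end{enumerate}
\end{thm}

The implication (1) $\Rightarrow$ (2) holds even if $S$ does not generate $G$, so it contains Nakamura's theorem.
It is a short deduction from the semilinear methods of \cite{NSMN21, CE, CEL, Woo15}.
The main new content is the converse, which applies to every finitely generated group and every generating set.
In particular, holonomicity of all these series already forces their rationality.

For large classes of groups, the converse needs neither quantifiers nor length constraints.

\begin{thm}[$=$ Theorem \ref{thm:alg}]\label{thm:alg_i}
Let $G$ be a finitely generated group that is not virtually abelian.
\begin{enumerate}
\item Suppose that $G$ has subexponential growth or contains a free subsemigroup of rank two.
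Then $\bS_{U,S,\omega}$ is not holonomic for some finite subset $S$, some weight $\omega$ and some algebraic set $U \subset G^2$.
\item Suppose that $G$ has subexponential growth, is virtually nilpotent-by-abelian, or is acylindrically hyperbolic.
Then, for every finite generating set $S$ and every weight $\omega$, there is an algebraic set $U$ such that $\bS_{U,S,\omega}$ is not rational.
\end{enumerate}
\end{thm}

By \cite{Cho80, Tit72}, part (1) covers all elementary amenable groups and all linear groups.
Thus the exact converse of Nakamura's theorem holds in these classes.
Part (2) covers polycyclic groups, metabelian groups, solvable linear groups and non-elementary hyperbolic groups.
We do not prove the converse for algebraic sets in full generality.
It remains open for groups of exponential growth without free subsemigroups, where our non-holonomic set is only $\omega$-Diophantine.

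Theorem \ref{thm:main_i} is proved by studying repetitions in geodesics.
Every sufficiently long geodesic repeats a factor of length at least $k$.
In a group of exponential growth, the length needed to force this is superlinear in $k$, which a holonomic series does not allow.
The count behind this is a compression argument of the kind used for recurrence times \cite{OW93}, and the passage to one variable through a set with unbounded gaps is in the spirit of \cite{MV96}.
For Theorem \ref{thm:alg_i}(2), the main tool is Theorem \ref{thm:uniform}: rationality for all algebraic sets forces a common denominator on the members of any family of algebraic sets.

Section \ref{section:pre} fixes the definitions and collects facts on semilinear sets and power series.
Section \ref{section:rat} treats virtually abelian groups.
Theorems \ref{thm:main_i} and \ref{thm:alg_i} are proved in Sections \ref{section:def} and \ref{section:alg}, respectively.
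Appendix \ref{section:app} contains a standard lemma on primitive divisors.

\section{Preliminaries}\label{section:pre}

\begin{nota}\hfill
\begin{itemize}
\item We write $\bS_U$ for $\bS_{U,S,\omega}$, and $|{\bf x}| := \sum_i |x_i|$ for a tuple ${\bf x}$.
\item We put $[x,y] := x^{-1}y^{-1}xy$, $[x, {}_1\, y] := [x,y]$ and $[x, {}_{c+1}\, y] := [[x, {}_c\, y], y]$.
\item $\ord P$ is the order of vanishing of $P \in \C[[t]]$ at $t=0$, with $\ord 0 = \infty$.
\end{itemize}
\end{nota}

\subsection{Growth and definable sets}

Suppose that $S$ generates $G$.
Then $|gh| \le |g| + |h|$.
On any subgroup of finite index, $|\cdot|$ agrees up to multiplicative constants with any word length of that subgroup.

Put $\beta(n) := \# \{ g \in G \mid |g| \le n \}$ and $W := \max_{s \in S} \omega(s)$.
Cutting a word after its longest prefix of weight at most $m$ gives $\beta(m+n) \le \beta(m)\beta(n+W)$.
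Using this twice, we get $\beta(m+n) \le \beta(2W)\beta(m)\beta(n)$.
By Fekete's lemma, the limit
\[
\lambda := \lim_{n \to \infty} \beta(n)^{1/n}
\]
exists.
The growth of $G$ is \textit{exponential} if $\lambda > 1$, and \textit{subexponential} if $\lambda = 1$.
This distinction does not depend on $S$ or $\omega$.

\begin{defi}\label{defi:def}
Let $S \subset G$ be any finite subset with a weight $\omega$.
\begin{enumerate}
\item An \textit{equation} is a condition $w(x_1, \ldots, x_e) = 1$, where $w$ is a word in the variables, their inverses and elements of $G$.
\item A \textit{length constraint} is a condition of the form ``$|x_1|, \ldots, |x_e|$ are finite and $\sum_i c_i |x_i| \le c_0$'', where $c_0, \ldots, c_e \in \Z$.
\item A set $U \subset G^d$ is \textit{algebraic} if it is defined by a finite conjunction of equations.
\item It is \textit{$\omega$-Diophantine} if it is defined by a formula $\exists {\bf y}\, \varphi({\bf x}, {\bf y})$, where $\varphi$ is a finite conjunction of equations and length constraints.
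\item It is \textit{$\omega$-definable} if it is defined by a formula built from equations and length constraints by Boolean operations and quantifiers over $G$.
\end{enumerate}
\end{defi}

\subsection{Some facts on semilinear sets}

A subset of $\Z^k$ is \textit{linear} if it has the form $c + \Z_{\ge 0}v_1 + \cdots + \Z_{\ge 0}v_r$ with $c, v_j \in \Z^k$.
It is \textit{semilinear} if it is a finite union of linear sets.

\begin{thm}[\cite{GS66, ES69, Par66}; cf.\ \cite{CE}]\label{thm:semi}\hfill
\begin{enumerate}
\item A subset of $\Z^k$ is semilinear if and only if it is first-order definable in $(\Z, +, <)$.
\item A semilinear set is a finite disjoint union of linear sets, in each of which $v_1, \ldots, v_r$ are linearly independent.
\item In a finite directed graph, the vectors of edge multiplicities of the walks between two given vertices form a semilinear set.
\end{enumerate}
\end{thm}

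\subsection{Some facts on power series}

A series $F \in \C[[{\bf z}]]$ is \textit{holonomic} if its partial derivatives of all orders span a finite-dimensional space over $\C({\bf z})$.
Rational series are holonomic, and holonomic series form a vector space.
A rational series in $\Q[[{\bf z}]]$ can be written as $P/Q$ with $P, Q \in \Q[{\bf z}]$ and $Q({\bf 0}) \neq 0$.
Hence it remains rational when some of the variables are identified.

\begin{thm}[P\'olya--Carlson \cite{Car21}]\label{thm:PC}
Suppose that $F \in \Z[[t]]$ has radius of convergence $1$.
Then either the unit circle is a natural boundary of $F$, or $F$ is a rational function whose poles are roots of unity.
\end{thm}

A holonomic series in one variable has only finitely many singularities, so the first case cannot occur for it.
The next lemma is a routine consequence of the definition.

\begin{lem}\label{lem:hol}
Let $F = \sum_{k \ge 0} P_k(t) s^k \in \C[[s,t]]$ be holonomic, with $P_k \neq 0$ for infinitely many $k$.
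\begin{enumerate}
\item There are $r \ge 1$ and $D \ge 0$ such that, for all large $k$, we have
\[
q_{k,0} P_k + q_{k,1} P_{k+1} + \cdots + q_{k,r} P_{k+r} = 0
\]
for some $q_{k,i} \in \C[t]$ of degree at most $D$ with $q_{k,0} \neq 0$ and $q_{k,r} \neq 0$.
\item If every $P_k$ is a polynomial, then $\deg P_k \le O(k)$.
\item There is a sequence $k_1 < k_2 < \cdots$ with bounded gaps such that $P_{k_j} \neq 0$ and $\ord P_{k_j} = O(k_j)$.
\end{enumerate}
In particular, the support of a holonomic series in one variable is finite or has bounded gaps.
\end{lem}
\begin{proof}
The derivatives $\partial_s^j F$ are linearly dependent over $\C[s,t]$.
After multiplying a relation by a power of $s$, we find that $F$ is annihilated by $\sum_i s^i Q_i(s\partial_s, t)$, where the polynomials $Q_i$ are not all zero.
The coefficient of $s^k$ gives $\sum_i Q_i(k-i,t) P_{k-i} = 0$.
If $Q_i \neq 0$, then $Q_i(k-i,t) \neq 0$ for large $k$.
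Discarding the zero terms at both ends and shifting the index, we obtain (1).
Here $r \ge 1$, since otherwise $P_k = 0$ for all large $k$.

In (2), the recurrence gives $\deg P_{k+r} \le D + \max_{0 \le i<r} \deg P_{k+i}$, and we use induction.
For (3), take a large $k$ with $P_k \neq 0$.
Since $\ord (q_{k,0}P_k) \le \ord P_k + D$, some $1 \le i \le r$ satisfies $\ord P_{k+i} \le \ord P_k + D$.
Repeating this step produces the sequence.
The last assertion is (3) for a series independent of $t$.
\end{proof}

\section{Rationality of the growth series of definable sets}\label{section:rat}

In this section, $G$ is a group with a normal subgroup $L \simeq \Z^n$ of finite index $m$, and $S$ is an arbitrary finite subset with a weight $\omega$.
Choose coset representatives $t_1 = 1, t_2, \ldots, t_m$.
We identify $G$ with $\Z^n \times \{1, \ldots, m\} \subset \Z^{n+1}$ by $v t_i \mapsto (v,i)$.

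The following lemma is essentially contained in \cite[Theorem 3.1]{Nak24}, which comes from \cite{NSMN21}, and in \cite[Theorem 1.2]{CEL}.

\begin{lem}\label{lem:semi}
The graph of the multiplication of $G$ and the set $\{ (g, |g|) \mid |g| < \infty \}$ are semilinear.
\end{lem}
\begin{proof}
We have $(v t_i)(v' t_j) = v \, (t_i v' t_i^{-1}) \, t_i t_j$.
For fixed $i$ and $j$, the coordinates of this product are affine in $(v,v')$.
This proves the first assertion.

Form a graph on $\{1, \ldots, m\}$ with one edge $e = (i,s)$ for each $i$ and each $s \in S$.
This edge runs from $i$ to $j$, where $t_i s = v_e t_j$ with $v_e \in L$.
Words in $S$ correspond to walks starting at $1$.
If such a walk ends at $j$ and uses each edge $e$ exactly $p_e$ times, then the word represents $(\sum_e p_e v_e, j)$ and has weight $\sum_{e = (i,s)} p_e \omega(s)$.
By Theorem \ref{thm:semi}(1)(3), the set of pairs $(g, \ell)$ such that $g$ is represented by a word of weight $\ell$ is definable in $(\Z,+,<)$.
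The condition that $\ell$ is minimal is also first-order.
\end{proof}

\begin{thm}\label{thm:rat}
For every $\omega$-definable $U \subset G^d$, the series $\bS_U$ is a finite sum of functions
\[
\frac{{\bf z}^{\bf b}}{(1 - {\bf z}^{{\bf a}_1}) \cdots (1 - {\bf z}^{{\bf a}_r})}
\qquad
\bigl( {\bf b} \in \Z_{\ge 0}^d, \quad {\bf a}_j \in \Z_{\ge 0}^d \setminus \{ {\bf 0} \}, \quad r \le nd \bigr).
\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:semi}, a formula defining $U$ translates into a formula of $(\Z,+,<)$.
Hence
\[
\widehat{U} := \{ ({\bf x}, |x_1|, \ldots, |x_d|) \mid {\bf x} \in U, \ |{\bf x}| < \infty \}
\]
is semilinear.
Decompose it as in Theorem \ref{thm:semi}(2), and consider one piece $c + \sum_{j=1}^r \Z_{\ge 0} v_j$.
Let ${\bf b}$ and ${\bf a}_j$ be the last $d$ coordinates of $c$ and $v_j$.
They are non-negative because lengths are non-negative.
Moreover ${\bf a}_j \neq {\bf 0}$, because only finitely many tuples have given finite lengths.
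So this piece contributes the displayed function to $\bS_U$.

The coset coordinates are bounded on $\widehat{U}$, so they vanish on each $v_j$.
If $r > nd$, the $L^d$-components of the $v_j$ are linearly dependent.
The piece then contains two distinct points with the same ${\bf x}$, which is impossible.
\end{proof}

\begin{rmk}
The bound $r \le nd$ is sharp.
If $S$ generates $G$, then $\beta(M) \asymp M^n$, and so $\bS_{G^d}(t, \ldots, t)$ has a pole of order $nd$ at $t=1$.
\end{rmk}

\section{Non-holonomic growth series of definable sets}\label{section:def}

Throughout this section, $S$ is a finite generating set of $G$ with a weight $\omega$.

\subsection{Groups of subexponential growth}

We use the quadratic distortion of central commutators in a nilpotent group.

\begin{lem}\label{lem:nil}
Suppose that $G$ is virtually nilpotent but not virtually abelian.
Then there are $a \in G$, $m \ge 1$ and $C > 0$ such that $w(x) := [x^m, a]$ takes infinitely many values and satisfies
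$|w(x)| \le C \sqrt{|x|}$ for all $x \in G$.
\end{lem}
\begin{proof}
Take a torsion-free nilpotent normal subgroup $N$ of finite index $m$.
Its class $c$ is at least $2$.
Write $\gamma_i(N)$ for its lower central series.
The subgroup $Z := \gamma_c(N)$ is central in $N$, and the commutator map $N \times \gamma_{c-1}(N) \to Z$ is a homomorphism in each variable.
Choose $a \in \gamma_{c-1}(N)$ that is not central in $N$.
Then $\psi(v) := [v,a]$ is a non-trivial homomorphism $N \to Z$, and $w(x) = \psi(x^m)$.
Since $Z$ is torsion-free, $w$ takes infinitely many values.

The element $x^m$ has word length $O(|x|)$ in $N$.
Hence $w(x)$ has word length $O(|x|)$ in $Z$.
The abelian group $Z$ is generated by finitely many commutators $z = [u,v]$ with $u \in N$ and $v \in \gamma_{c-1}(N)$.
The identity $z^{ij+l} = [u^i, v^j] z^l$ gives $|z^{\pm k}| = O(\sqrt{k})$, and the estimate follows.
\end{proof}

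\begin{prop}\label{prop:sub}
Suppose that $G$ has subexponential growth and is not virtually abelian.
Then some algebraic subset of $G^2$ and some $\omega$-definable subset of $G$ have non-holonomic growth series.
\end{prop}
\begin{proof}
The series $\bS_G$ has radius of convergence $1$.
If it is not holonomic, we take $G \times \{1\}$ and $G$.
If it is holonomic, then $\beta$ is polynomially bounded by Theorem \ref{thm:PC}.
By Gromov's theorem \cite{Gro81}, $G$ is then virtually nilpotent.
(This first step is well known.)

In the latter case, take $w$ as in Lemma \ref{lem:nil}, and put $U := \{ (w(x), x) \mid x \in G \}$.
This set is algebraic, and
\[
\bS_U(s,t) = \sum_k P_k(t) s^k, \qquad P_k(t) = \sum_{|w(x)| = k} t^{|x|}.
\]
Infinitely many $P_k$ are non-zero, and $\ord P_k \ge k^2/C^2$.
By Lemma \ref{lem:hol}(3), $\bS_U$ is not holonomic.

Next, consider the $\omega$-definable set
\[
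V := \{ x \in G \mid |x| \le |y| \text{ for all } y \in G \text{ with } |w(y)| = |w(x)| \}.
\]
The support of $\bS_V$ is $\{ \ord P_k \mid P_k \neq 0 \}$.
It is infinite and has $O(\sqrt{M})$ elements below $M$, so its gaps are unbounded.
By Lemma \ref{lem:hol}, $\bS_V$ is not holonomic.
\end{proof}

\subsection{Groups of exponential growth}

\begin{defi}
For $k \ge 0$, an element $g \in G$ is \textit{$k$-repetitive} if there are $a,b,c,u \in G$ such that
\begin{equation}\label{eq:rep}
g = aubuc, \qquad |a| + |b| + |c| + 2|u| \le |g|, \qquad |u| \ge k.
\end{equation}
Let $N_k$ be the set of elements that are not $k$-repetitive.
\end{defi}

We have $N_0 = \emptyset$, and $1 \in N_k$ for $k \ge 1$.

\begin{lem}\label{lem:rep}
Each $N_k$ is finite.
If $G$ has exponential growth, then $f(k) := \max \{ |g| \mid g \in N_k \}$, defined for $k \ge 1$, satisfies $f(k)/k \to \infty$.
\end{lem}
\begin{proof}
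Let $k \ge 1$, and let $\sigma$ be a word of minimal weight representing $g$.
If $\sigma$ has at least $k((\# S)^k + 1)$ letters, then it contains two disjoint occurrences of the same block of $k$ letters.
Every subword of $\sigma$ has minimal weight among the words with its value.
Therefore these occurrences give a factorization (\ref{eq:rep}).
This proves that $N_k$ is finite.

Now assume $\lambda > 1$, and fix an integer $M \ge 1$.
Choose $1 < \mu < \lambda < \nu$ with $\nu^{2M-1} < \mu^{2M}$.
There is $A \ge 1$ such that $\beta(n) \le A \nu^n$ for all $n$, and $\beta(n) \ge \mu^n$ for all large $n$.

Put $n := 2Mk$.
A $k$-repetitive element of length at most $n$ is determined by a quadruple $(a,b,c,u)$ with
\[
|a| + |b| + |c| + |u| \le n - k.
\]
Summing over the possible four lengths, we see that there are at most $(n+1)^4 A^4 \nu^{n-k}$ such quadruples.
Also $\beta(Mk) \le A\nu^{Mk} \le A \nu^{n-k}$.
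Hence the number of $g \in N_k$ with $Mk < |g| \le n$ is at least
\[
\bigl( \mu^{2M} \bigr)^k - 2 A^4 (2Mk+1)^4 \bigl( \nu^{2M-1} \bigr)^k
\]
for large $k$.
This is eventually positive, so $f(k) > Mk$ for all large $k$.
\end{proof}

\begin{prop}\label{prop:exp}
Suppose that $G$ has exponential growth.
Then some $\omega$-Diophantine subset of $G^2$ and some $\omega$-definable subset of $G$ have non-holonomic growth series.
\end{prop}
\begin{proof}
By (\ref{eq:rep}), the set
\[
R := \{ (h,g) \in G^2 \mid g \text{ is $|h|$-repetitive} \}
\]
is $\omega$-Diophantine.
Let $n_k$ be the number of elements of length $k$.
Then
\[
\bS_{G^2}(s,t) - \bS_R(s,t) = \sum_{k \ge 1} \Bigl( n_k \sum_{g \in N_k} t^{|g|} \Bigr) s^k.
\]
By Lemma \ref{lem:rep}, every coefficient of $s^k$ is a polynomial.
Its degree is $f(k)$ whenever $n_k \neq 0$, which happens for infinitely many $k$.
Since $f(k)/k \to \infty$, Lemma \ref{lem:hol}(2) shows that the difference is not holonomic.
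Thus one of $\bS_{G^2}$ and $\bS_R$ is not holonomic.

Next, let $V$ be the $\omega$-definable set of all $g \in G$ satisfying
\[
\exists h \, \Bigl( (h,g) \notin R \ \wedge \ \forall g' \, \bigl( (h,g') \notin R \Rightarrow |g'| \le |g| \bigr) \Bigr).
\]
The support of $\bS_V$ is $\{ f(k) \mid k \ge 1, \ n_k \neq 0 \}$.
Since $f(k)/k \to \infty$, this set is infinite and has density zero.
By Lemma \ref{lem:hol}, $\bS_V$ is not holonomic.
\end{proof}

\begin{thm}\label{thm:main}
For a group $G$ with a finite generating set $S$ and a weight $\omega$, conditions (1)--(4) of Theorem \ref{thm:main_i} are equivalent.
\end{thm}
\begin{proof}
Theorem \ref{thm:rat} gives (1) $\Rightarrow$ (2), and (2) implies both (3) and (4).
If (1) fails, then both (3) and (4) fail, by Proposition \ref{prop:sub} when $\lambda = 1$ and by Proposition \ref{prop:exp} when $\lambda > 1$.
\end{proof}

\section{Irrationality of the multivariate growth series of algebraic sets}\label{section:alg}

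\subsection{Free subsemigroups}

\begin{prop}\label{prop:free}
Suppose that $a, b \in G$ freely generate a free semigroup.
Put $S = \{a,b\}$ and $\omega \equiv 1$.
Then the growth series of $U := \{ (x,y) \in G^2 \mid [x,y] = 1 \}$ is not holonomic.
\end{prop}
\begin{proof}
The elements of finite length form the free monoid on $a$ and $b$.
A non-empty word is a power of a unique primitive word, and it commutes exactly with the powers of that word \cite{LS62}.
Let $\pi(e) > 0$ be the number of primitive words of length $e$.
For $k \ge 1$, the coefficient of $s^k$ in $\bS_U(s,t)$ is therefore
\[
P_k(t) = \sum_{e \mid k} \frac{\pi(e)}{1 - t^e}.
\]
Every primitive $k$-th root of unity is a pole of $P_k$, and is not a pole of $P_j$ for $1 \le j < k$.
In a recurrence as in Lemma \ref{lem:hol}(1), the non-zero polynomial $q_{k,r}$ would have to vanish at all primitive $(k+r)$-th roots of unity.
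For large $k$, this contradicts $\deg q_{k,r} \le D$.
\end{proof}

\subsection{Families of algebraic sets}

From now on, $S$ is a finite generating set with a weight $\omega$.
We study the consequences of the following condition.
\begin{itemize}
\item[(R)] For every $d$, every algebraic subset of $G^d$ has a rational multivariate growth series.
\end{itemize}
For an algebraic set $U \subset G^d \times G^e$ and ${\bf g} \in G^d$, we put
\[
U_{\bf g} := \{ {\bf y} \in G^e \mid ({\bf g}, {\bf y}) \in U \}, \qquad
F_{\bf g}(t) := \sum_{{\bf y} \in U_{\bf g}} t^{|{\bf y}|}.
\]
The series $\bS_U$ only records sums of the $F_{\bf g}$ over spheres.
We recover control of each $F_{\bf g}$ from a sum of squares.

\begin{thm}\label{thm:uniform}
Assume {\rm (R)}, and let $U \subset G^d \times G^e$ be algebraic.
Then there are a non-zero $q \in \Q[t]$ and a constant $D$ such that, for every ${\bf g} \in G^d$,
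the series $q^{|{\bf g}|+1} F_{\bf g}$ is a polynomial of degree at most $D(|{\bf g}|+1)$.
\end{thm}
\begin{proof}
The set $\{ ({\bf g}, {\bf y}, {\bf y}') \mid {\bf y}, {\bf y}' \in U_{\bf g} \}$ is algebraic.
Identifying variables in its growth series, we obtain
\[
\sum_{n \ge 0} K_n(t,u) s^n = \frac{P(s,t,u)}{Q(s,t,u)},
\qquad
K_n(t,u) := \sum_{|{\bf g}| = n} F_{\bf g}(t) F_{\bf g}(u),
\]
where $P, Q \in \Q[s,t,u]$ and $Q(0,0,0) \neq 0$.
Let $D$ bound the degrees of $P$ and $Q$ in $t$, and put $Q_0 := Q(0,t,u)$.
Comparing coefficients of $s^n$ and using induction, we see that $P_n := Q_0^{n+1} K_n$ is a polynomial of degree at most $D(n+1)$ in $t$.
Write $Q_0 = q(t) Q_1(t,u)$, where $Q_1$ has no non-constant factor in $\Q[t]$.

Fix $n$.
Each $U_{\bf g}$ is algebraic, so each $F_{\bf g}$ is rational.
Hence $a(t)a(u)K_n$ is a polynomial for some non-zero $a \in \Q[t]$.
It follows that $Q_1^{n+1}$ divides $a(t)a(u)P_n$ in $\Q[t,u]$.
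Since $Q_1$ is coprime to $a(t)$, it follows that
\[
a(u) \, q(t)^{n+1} K_n = \frac{a(u) P_n}{Q_1^{n+1}}
\]
is a polynomial of degree at most $D(n+1)$ in $t$.

Let $i > D(n+1)$.
As $\Q[[u]]$ is a domain, the coefficient of $t^i$ in $q(t)^{n+1} K_n$ is zero.
Let $h_{\bf g} \in \Q$ be the coefficient of $t^i$ in $q^{n+1} F_{\bf g}$.
The coefficient of $t^i u^i$ in $q(t)^{n+1} q(u)^{n+1} K_n$ is then
\[
0 = \sum_{|{\bf g}| = n} h_{\bf g}^2.
\]
Thus $h_{\bf g} = 0$ for every ${\bf g}$ with $|{\bf g}| = n$.
\end{proof}

\begin{cor}\label{cor:uniform}
Assume {\rm (R)}, and let $U \subset G^d \times G^e$ be algebraic.
There are constants $D$ and $N \ge 1$ such that the following hold for all ${\bf g} \in G^d$.
\begin{enumerate}
\item If $U_{\bf g} \neq \emptyset$, then some ${\bf y} \in U_{\bf g}$ satisfies $|{\bf y}| \le D(|{\bf g}|+1)$.
\item If $U_{\bf g}$ is infinite, then
$\limsup_{M \to \infty} \# \{ {\bf y} \in U_{\bf g} \mid |{\bf y}| \le M \} / M \ge 1/N$.
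\end{enumerate}
\end{cor}
\begin{proof}
Take $q$ and $D$ from Theorem \ref{thm:uniform}.
If $F_{\bf g} \neq 0$, then $\ord F_{\bf g} \le \ord (q^{|{\bf g}|+1} F_{\bf g}) \le D(|{\bf g}|+1)$.
This proves (1).

Choose $N$ such that every root of unity among the roots of $q$ is an $N$-th root of unity.
In (2), we may assume that the upper limit is finite.
Then $F_{\bf g}$ has radius of convergence $1$.
By Theorem \ref{thm:PC}, its poles are roots of unity, and hence $N$-th roots of unity.
On each residue class modulo $N$, its coefficients are therefore eventually given by a polynomial.
Since $U_{\bf g}$ is infinite, one of these polynomials is non-zero.
So $U_{\bf g}$ has an element of every large length in that residue class.
\end{proof}

\subsection{Acylindrically hyperbolic groups}

A group is \textit{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space.
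We need only the following consequence of the theory of hyperbolically embedded subgroups.

\begin{thm}[{\cite[Theorem 1.2]{Osi16}, \cite[Theorems 4.31, 6.14 and Proposition 4.33]{DGO17}}]\label{thm:DGO}
A finitely generated acylindrically hyperbolic group $G$ has an undistorted subgroup $H \simeq F_2 \times K$, where $F_2$ is free of rank two and $K$ is finite,
such that $H \cap x^{-1}Hx$ is finite for all $x \in G \setminus H$.
\end{thm}

\begin{prop}\label{prop:ah}
If $G$ is acylindrically hyperbolic, then {\rm (R)} fails.
\end{prop}
\begin{proof}
Take $H$ as in Theorem \ref{thm:DGO}, and let $a,b$ be a basis of $F_2$.
Put $g_n := a^n b$.
If $x$ commutes with $g_n$, then $H \cap x^{-1}Hx$ is infinite, so $x \in H$.
Since $g_n$ is not a proper power in $F_2$, its centralizer in $G$ is $\langle g_n \rangle \times K$.

As $H$ is undistorted, there is $\varepsilon > 0$ such that $|g_n^j \kappa| \ge \varepsilon (n+1) |j|$ for all $n \ge 0$, $j \in \Z$ and $\kappa \in K$.
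The centralizer of $g_n$ is therefore an infinite set with at most
\[
\# K \cdot \Bigl( \frac{2M}{\varepsilon (n+1)} + 1 \Bigr)
\]
elements of length at most $M$.
For large $n$, this contradicts Corollary \ref{cor:uniform}(2) for $U = \{ (g,y) \mid [g,y] = 1 \}$.
\end{proof}

\subsection{Virtually nilpotent-by-abelian groups}

Here we violate Corollary \ref{cor:uniform}(1) by encoding the Chinese remainder theorem in a system of equations.
Congruences modulo $\alpha^p - 1$ are a familiar device for equations in metabelian groups (cf.\ \cite{Don25}).
For a field $K$, let $\Aff(K)$ be the group of maps $\xi \mapsto c_1 \xi + c_2$ with $c_1 \in K^{\times}$ and $c_2 \in K$.

\begin{thm}[{Groves; see \cite[Theorem 1.6, Proposition 4.1 and Section 5]{Bre07}}]\label{thm:Groves}
If a finitely generated solvable group is not virtually nilpotent, then some subgroup of finite index has a homomorphism to $\Aff(K)$, for some field $K$, whose image is not virtually nilpotent.
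\end{thm}

\begin{prop}\label{prop:solv}
Suppose that a subgroup of finite index in $G$ has nilpotent commutator subgroup, and that $G$ is not virtually nilpotent.
Then {\rm (R)} fails.
\end{prop}
\begin{proof}
By Theorem \ref{thm:Groves} and passage to a normal core, we find a normal subgroup $G_0$ of finite index $m$ with two properties.
Its commutator subgroup is nilpotent, say of class $c$, and it has a homomorphism $\rho: G_0 \to \Aff(K)$ whose image is not virtually nilpotent.
Write $\rho(g)(\xi) = \chi(g)\xi + \tau(g)$.

The finitely generated abelian group $\chi(G_0)$ has rank $r \ge 1$, since otherwise $\rho(G_0)$ is virtually abelian.
Choose $a \in G_0$ such that $\alpha := \chi(a)$ has infinite order.
Since $\rho(G_0)$ is not abelian, we can also choose $b \in [G_0,G_0]$ such that $\rho(b)$ is a non-trivial translation.
After conjugating $\rho$, we may assume that
\[
\rho(a)(\xi) = \alpha \xi, \qquad \rho(b)(\xi) = \xi + 1.
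\]
All values of $\chi$ and $\tau$ lie in a finitely generated subring $A \subset K$.

Put $k := r+1$.
Consider the following system, with parameters $z_1, \ldots, z_k, g_1, \ldots, g_k$ and unknowns $x, y_1, \ldots, y_k$:
\begin{equation}\label{eq:CRT}
[y_i^m, z_i] = 1, \qquad [b, {}_c\ y_i^m g_i x^{-m}] = 1 \qquad (1 \le i \le k).
\end{equation}
Let $n > m$ be large, and choose distinct primes $p_1, \ldots, p_k$ in $[n, 2n]$.
For a tuple ${\bf j} = (j_1, \ldots, j_k)$ with $0 \le j_i < p_i$, we set
\[
z_i := b a^{p_i}, \qquad g_i := a^{m j_i}.
\]
These parameters have length $O(n)$, uniformly in ${\bf j}$.

First, we show that (\ref{eq:CRT}) has a solution.
Choose an integer $e$ with $e \equiv j_i \pmod{p_i}$ for all $i$.
Put $x := a^e$ and $y_i := z_i^{(e-j_i)/p_i}$.
Then $y_i$ commutes with $z_i$.
Both $b$ and $y_i^m g_i x^{-m}$ lie in $[G_0,G_0]$, so the second equation also holds.

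Next, we show that for any solution, $\chi(x^m)$ determines ${\bf j}$.
Note that $x^m$, $y_i^m$ and $h_i := y_i^m g_i x^{-m}$ lie in $G_0$.
The map $\rho([b, {}_c\, h_i])$ is the translation by $(\chi(h_i)^{-1} - 1)^c$.
Hence $\chi(h_i) = 1$, that is,
\[
\chi(x^m) = \chi(y_i^m) \, \alpha^{m j_i}.
\]
Since $\rho(y_i^m)$ commutes with $\xi \mapsto \alpha^{p_i}\xi + 1$, we also have
\[
\chi(y_i^m) - 1 = (\alpha^{p_i} - 1) \, \tau(y_i^m).
\]
By Lemma \ref{lem:prim}, there is a homomorphism $\phi_i$ from $A$ to a field such that $\zeta_i := \phi_i(\alpha)$ has order $p_i$.
The two identities give $\phi_i(\chi(x^m)) = \zeta_i^{m j_i}$.
As $p_i > m$, this determines $j_i$.

Now assume (R).
By Corollary \ref{cor:uniform}(1), for each ${\bf j}$ there is a solution with $|x| = O(n)$.
Then $x^m$ has word length $O(n)$ in $G_0$, so there are only $O(n^r)$ possible values of $\chi(x^m)$.
On the other hand, there are at least $n^{r+1}$ tuples ${\bf j}$.
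This is a contradiction for large $n$.
\end{proof}

\begin{thm}\label{thm:alg}
Both assertions of Theorem \ref{thm:alg_i} hold for every finitely generated group that is not virtually abelian.
\end{thm}
\begin{proof}
For groups of subexponential growth, and in particular for virtually nilpotent groups, both assertions follow from Proposition \ref{prop:sub}.
The remaining case of (1) is Proposition \ref{prop:free}.
The remaining cases of (2) are Propositions \ref{prop:ah} and \ref{prop:solv}.
\end{proof}

\appendix

\section{Primitive divisors in finitely generated domains}\label{section:app}

The following Zsigmondy-type statement, used in Proposition \ref{prop:solv}, is standard.
We derive it from two classical results.

\begin{lem}\label{lem:prim}
Let $A$ be an integral domain that is finitely generated as a ring, and let $\alpha \in A^{\times}$ have infinite order.
For every sufficiently large prime $p$, there is a homomorphism from $A$ to a field that sends $\alpha$ to an element of multiplicative order $p$.
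\end{lem}
\begin{proof}
Suppose that $A$ has characteristic zero, and put $A' := A[(\alpha-1)^{-1}]$.
By Lang's theorem \cite{Lan60}, the equation $u+v=1$ has only finitely many solutions in units of a finitely generated domain of characteristic zero.
Hence $1 - \alpha^p$ is not a unit of $A'$ for large $p$.
Modulo a maximal ideal containing it, we have $\alpha^p = 1$ and $\alpha \neq 1$.

Suppose that $A$ has characteristic $\ell > 0$.
Then $\alpha$ is transcendental over $\mathbb{F}_{\ell}$.
By \cite[Proposition 5.23]{AM69}, there is a non-zero $f \in \mathbb{F}_{\ell}[\alpha]$ such that every homomorphism $\mathbb{F}_{\ell}[\alpha] \to \overline{\mathbb{F}}_{\ell}$ not killing $f$ extends to $A$.
For large $p$, a primitive $p$-th root of unity is not a root of $f$, and we send $\alpha$ to such a root of unity.
\end{proof}

\end{document}
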